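\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand\Heading[1]{\smallskip\noindent{\bf #1.}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\TT{\mathbb{T}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Hhat{\widehat{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}

\title{A Kirby theorem for Borromean surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a complete set of moves for surgery on Y-links. Two Y-links in $S^3$ yield the same
oriented homology sphere if and only if they are related by four kinds of local moves:
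blow-ups, slides, twists, and cuts. The same moves suffice in every compact oriented
$3$-manifold, provided that the diffeomorphism between the surgered manifolds respects
homology and spin structures. In particular, they give a presentation of the monoid of
homology cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected oriented $3$-manifold. A {\em Borromean surgery}, or
{\em Y-surgery}, removes a genus $3$ handlebody from $M$ and reglues it in a particular way
that preserves homology (see \cite{MassuyeauSurvey} for a survey). Matveev \cite{Matveev}
introduced this operation and showed that the manifolds it produces from $S^3$ are exactly the
integral homology spheres. It is also the basis of the Goussarov--Habiro theory of finite type
invariants \cite{Goussarov, HabiroClaspers}. A disjoint collection of Y-surgeries is encoded
by a {\em Y-link}, and one computes with Y-links by applying moves that do not affect the
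surgered manifold. These moves make up the calculus of claspers \cite{HabiroClaspers} or of
clovers \cite{GGP}. For framed links, Kirby's theorem \cite{Kirby} says that two moves account
for all coincidences between surgeries. As far as we know, no complete set of moves for
Y-links has been found before, even in $S^3$. We give one here.

One can of course convert Y-links into framed links and apply Kirby's theorem, but the
intermediate links will not come from Y-links. The closest earlier results concern other
restricted classes of surgeries. Habiro \cite{HabiroKirby} found a calculus for $\pm1$-framed
algebraically split links in $S^3$, and we will use his theorem. Habiro and Widmer
\cite{HabiroWidmer} extended it, with three more moves, to manifolds whose first homology is
torsion-free.

We begin with a description of Y-surgery that needs no pictures. Write
$S^1=\mathbb{R}/\Z$ as the union of $J=[-\frac14,\frac14]$ and $J'=[\frac14,\frac34]$. Let $N$
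(resp.\ $N^*$) be the set of points of $\TT^3=(S^1)^3$ with at least two coordinates in $J$
(resp.\ $J'$). These are the handlebodies of the standard genus $3$ Heegaard splitting of
$\TT^3$. Their common boundary contains three disjoint circles
$$\lambda_1=\{y=-\tfrac14,\ z=\tfrac14\},\quad \lambda_2=\{z=-\tfrac14,\ x=\tfrac14\},\quad
\lambda_3=\{x=-\tfrac14,\ y=\tfrac14\},$$
called the {\em leaves}. The maps $\rho(x,y,z)=(z,x,y)$ and $\sigma(x,y,z)=(-y,-x,-z)$
preserve $N$ and $N^*$ and permute the leaves.

\begin{definition}
A {\em Y-graph} in $M$ is an orientation-preserving embedding $N\to\Int M$, taken up to
precomposition with $\rho$ and $\sigma$. A {\em Y-link} $G$ is a finite set of disjoint
Y-graphs. The manifold $M_G$ is obtained by replacing each copy of $N$ with $N^*$.
\end{definition}

\begin{remark}
This is a known reformulation of the usual definition. There one performs surgery on a
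six-component link in a genus $3$ handlebody, and the result is again a handlebody
\cite{Matveev, GGP}. The union of the old and new handlebodies is the $0$-surgery on the
Borromean rings, which is $\TT^3$, and $\TT^3$ has only one genus $3$ splitting
\cite{FrohmanHass}.
\end{remark}

Two of our moves refer to a product structure on $N$. With $d=J\times J$ and
$d'=J'\times J'$, we have
$$N=((\TT^2\setminus\Int d')\times J)\cup(d\times S^1),\qquad
N^*=((\TT^2\setminus\Int d)\times J')\cup(d'\times S^1).$$
Shrink $d$ and $d'$, keeping them in contact at $(-\frac14,\frac14)$, until they are the two
halves of a small disc about that point. This moves the splitting by an isotopy fixing the
leaves. The complement of the small disc is a one-holed torus $T$, and $\partial T$ is the
union of the arcs $\beta=T\cap d$ and $\beta'=T\cap d'$. We now have
\begin{equation}\label{eq:product}
N=(T\times J)\cup(d\times S^1),\qquad N^*=(T\times J')\cup(d'\times S^1).
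\end{equation}
Here $\lambda_1=a\times\{\frac14\}$ and $\lambda_2=b\times\{-\frac14\}$ for curves
$a,b\subset T$ meeting once, and $\lambda_3$ is the core of the annulus $(d\cap d')\times S^1$.

\begin{definition}
Let $S$ be a compact connected oriented surface of genus $h$ with one boundary component,
which is divided into two arcs $\beta$ and $\beta'$. Set $N(S)=(S\times J)\cup(d\times S^1)$,
where $d$ is a disc glued to $S$ along $\beta$. A {\em splitting} of $S$ is a set of $h-1$
disjoint arcs from $\beta$ to $\beta'$ cutting $S$ into one-holed tori $T_1,\ldots,T_h$.
Cutting $d$ in the same way and shrinking the pieces slightly, we get a Y-link
$N(T_1)\cup\cdots\cup N(T_h)$ in $N(S)$, the {\em Y-link of the splitting}. If $h=0$, this
link is empty. If $h=2$, a {\em bridge} is a simple closed curve that meets each of $T_1$ and
$T_2$ in a single nonseparating arc.
\end{definition}

\noindent
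The Y-link of a splitting depends on identifications of the $T_i$ with $T$. Move (Y3) below
makes this choice irrelevant.

\begin{definition}
Two Y-links in $M$ are {\em equivalent} if they are related by isotopies, the following moves,
and their inverses.
\begin{itemize}
\item[(Y1)] {\em Blow-up.} Add a component one of whose leaves bounds a disc with interior
disjoint from the Y-link.
\item[(Y2)] {\em Slide.} Slide a $1$-handle of one component over a meridian disc of the copy
of $N^*$ that replaces another component. In $M$, this is a band sum with a parallel copy of
the boundary of $N^*\cap\{x=0\}$, $N^*\cap\{y=0\}$, or $N^*\cap\{z=0\}$.
\item[(Y3)] {\em Twist.} Precompose a component with $t\times\mathrm{id}$, where $t$ is the
Dehn twist of $T$ about $a$ or $b$. This slides one leaf along another.
\item[(Y4)] {\em Cut.} Let $S$ have genus $2$, with a splitting $T_1,T_2$ and a bridge $\mu$.
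Let $H$ be the genus $4$ handlebody obtained by attaching a $2$-handle to $N(S)$ along
$\mu\times\{\frac14\}$ or $\mu\times\{-\frac14\}$, and let $S/\mu\subset H$ be the one-holed
torus obtained by compressing $S$. In a copy of $H$ that misses the other components, replace
$N(S/\mu)$ with $N(T_1)\cup N(T_2)$. This cuts a leaf in two.
\end{itemize}
\end{definition}

\noindent
Moves of these kinds are familiar; compare the moves $Y_1$--$Y_4$ of \cite[\S 3]{GGP}. We
work only with the definitions above and do not match the two lists picture by picture. Our
first result is that the moves are complete.

\begin{theorem}\label{theorem:sphere}
Let $G$ and $G'$ be Y-links in $S^3$, or in any integral homology sphere $M$. There is an
orientation-preserving diffeomorphism $M_G\to M_{G'}$ if and only if $G$ and $G'$ are
equivalent.
\end{theorem}

In a general manifold there is an additional condition, because Y-surgery canonically
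preserves homology classes and spin structures \cite{Matveev, MassuyeauSpin}.

\begin{definition}
Let $\Fr(M)$ be the bundle of oriented frames of $M$, and let $P$ consist of one frame on each
component of $\partial M$. Set $\Hhat(M)=H_1(\Fr(M),P;\Z)$.
\end{definition}

\noindent
There is a canonical isomorphism $\Hhat(M_G)\cong\Hhat(M)$; see \S\ref{section:category}.

\begin{theorem}\label{theorem:general}
Let $G$ and $G'$ be Y-links in a compact connected oriented $3$-manifold $M$. They are
equivalent if and only if there is an orientation-preserving diffeomorphism $M_G\to M_{G'}$
that is the identity on the boundary and induces the canonical isomorphism
$\Hhat(M_G)\cong\Hhat(M)\cong\Hhat(M_{G'})$.
\end{theorem}

If $\partial M$ is empty or connected, the last condition says that the diffeomorphism
respects $H_1(M;\Z)$ and the set of spin structures. If $\partial M$ is connected and carries
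$H_1(M;\Z)$, it holds automatically. Every homology cylinder over a surface $\Sigma$ with one
boundary component comes from a Y-link in $\Sigma\times[0,1]$ (see
\cite{HabiroClaspers, HabiroMassuyeau}), so we obtain the following.

\begin{corollary}
Let $\Sigma$ be a compact connected oriented surface with one boundary component. The monoid
of homology cylinders over $\Sigma$ is isomorphic to the monoid of Y-links in
$\Sigma\times[0,1]$, under stacking, modulo isotopy and {\rm(Y1)--(Y4)}.
\end{corollary}

\begin{remark}
The calculus of \cite{HabiroWidmer} includes an IHX move for manifolds with first Betti number
at least $4$. Theorem \ref{theorem:general} needs no such move, and it allows torsion in
$H_1(M;\Z)$.
\end{remark}

The proofs go as follows. In \S\ref{section:category} we form a category whose morphisms are
Y-surgeries modulo the moves. In \S\ref{section:connectivity} we use generators of the mapping
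class group to show that a surface joining two knots determines a morphism between their
exteriors. In \S\ref{section:drilling} we deduce that a morphism of knot exteriors is
determined by the morphism of ambient manifolds that it induces. The theorems follow in
\S\ref{section:spheres} and \S\ref{section:general}.

\begin{notation}
All $3$-manifolds are compact, connected, and oriented, and diffeomorphisms between them
preserve orientation. Homology has integer coefficients unless we say otherwise. If $K$ is a
framed knot or properly embedded framed arc in $W$, then $E(K)$ is its exterior, and the
framing parametrizes the boundary of the tube about $K$. The mapping class group $\Mod(S)$
fixes $\partial S$ pointwise, and $t_c$ is the Dehn twist about $c$. We use the change of
coordinates principle \cite[\S 1.3]{FarbMargalit} freely.
\end{notation}

\section{The surgery category}\label{section:category}

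We will repeatedly use the following standard fact.
\begin{itemize}
\item[(U)] Two diffeomorphisms onto a handlebody that agree on the boundary are isotopic
relative to the boundary.
\end{itemize}
The next lemma is the usual description of a Y-graph with a disc leaf; compare
\cite{HabiroClaspers, ConantTeichner}.

\begin{lemma}\label{lemma:disc}
Attach $2$-handles to $N$ and $N^*$ along $\lambda_3$ to get $V$ and $V^*$, and let $k$ and
$k^*$ be their framed cocores. Then $V$ is a regular neighborhood of a copy of $T$ with
$T\cap k=\beta$. There is a diffeomorphism $V^*\to V$ which is the identity on the boundary
and takes $k^*$ to $(k\setminus\beta)\cup\beta'$. Along $\beta$ and $\beta'$, the framings are
those given by $T$.
\end{lemma}

\begin{proof}
In \eqref{eq:product}, absorb $d\times S^1$ and $d'\times S^1$ into the $2$-handles. This gives
$$V=(T\times J)\cup_{\beta\times J}(\beta\times D^2),\qquad
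V^*=(T\times J')\cup_{\beta'\times J'}(\beta'\times D^2),$$
with $k=\beta\times 0$ and $k^*=\beta'\times 0$. Both manifolds have boundary
$$(T\times\partial J)\cup(\beta'\times J)\cup(\beta\times J')\cup(\partial\beta\times D^2).$$
Sweep out $D^2$ by arcs with fixed endpoints that interpolate between $J$ and $J'$. Then $V$
becomes a thickening of the surface obtained from $T$ by adding a collar along $\beta$, and
$k$ runs down the middle of this collar with the surface framing. The same holds for $V^*$ and
$k^*$, with the collar added along $\beta'$. Identify the two surfaces by stretching a
neighborhood of $\partial T$ so as to match their boundaries, and thicken this identification.
The arcs $k$ and $k^*$ then lie in one surface and cobound a copy of $T$ there.
\end{proof}

Each move from $G$ to $G'$ comes with a diffeomorphism $M_G\to M_{G'}$. For (Y1) it is given
by Lemma \ref{lemma:disc}, and for (Y3) it is $t^{\pm1}\times\mathrm{id}$ on $N^*$. For (Y4),
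attach a $2$-handle to $H$ along a circle $\mathrm{pt}\times S^1$, so that $H$ is the exterior
of an arc containing $\beta$. By Lemma \ref{lemma:disc}, both surgeries turn $H$ into the
exterior of the arc in which $\beta$ is replaced with $\beta'$. In these three cases the move
takes place in a handlebody which is still a handlebody after surgery. By (U), the
diffeomorphism is canonical up to isotopy.

We use (Y2) in the following more convenient form: if $G=G_1\sqcup G_2$, move $G_2$ by an
ambient isotopy of $M_{G_1}$ which ends with $G_2$ disjoint from the copies of $N^*$. Shrinking
all the handlebodies to their spines and using general position, we see that this is a sequence
of slides and isotopies in $M$. The end of the ambient isotopy gives the diffeomorphism.

\begin{definition}
The objects of the category $\Y$ are $3$-manifolds. A morphism $M\to M'$ is represented by a
pair $(G,h)$, where $G$ is a Y-link in $M$ and $h\colon M_G\to M'$ is a diffeomorphism. We may
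isotope $h$ relative to the boundary. We may also change $G$ by a move and adjust $h$ by the
associated diffeomorphism.
\end{definition}

To compose $(G,h)$ with $(G',h')$, isotope $h$ so that $h^{-1}(G')$ misses the copies of $N^*$
in $M_G$, and use the Y-link $G\cup h^{-1}(G')$. Different isotopies give results related by
(Y2). A move (Y2) in either factor gives a move (Y2) in the composite. Any other move is
supported in a handlebody, which by general position can be taken disjoint from the
handlebodies of the other factor, so it too can be performed in the composite. Thus
composition is well defined, and it is clearly associative.

Every morphism is a composite of diffeomorphisms and surgeries on single Y-graphs. We write
$g$ both for a Y-graph and for the morphism $M\to M_g$. A morphism restricts to a
diffeomorphism of boundaries, and it extends by the identity over anything glued to the
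boundary. In particular, a morphism $f\colon E(K)\to E(K')$ that respects the tubes has a
{\em filling} $\bar f\colon W\to W'$. Let $\Pi(M)$ be the monoid of morphisms $M\to M$ that
are the identity on $\partial M$.

We next explain how morphisms act on $\Hhat$. Since $M$ is parallelizable, $\Hhat(M)$ is an
extension of $H_1(M,P)$ by the group $\langle z\rangle\cong\Z/2$ coming from the fiber. Let
$F=\partial N=\partial N^*$. The inclusions of $N$ and $N^*$ into $\TT^3$ are isomorphisms on
$H_1$. Using the standard parallelization of $\TT^3$, we see that the maps from
$H_1(F\times SO(3))$ to $H_1(\Fr(N))$ and to $H_1(\Fr(N^*))$ have the same kernel. (The
identification of frames used in the surgery differs from the one in $\TT^3$ by a map
$F\to S^2\to SO(3)$, which has no effect on $H_1$.) Hence $\Hhat(M)$ and $\Hhat(M_G)$ are the
same quotient of $H_1(\Fr(M\setminus G),P)$.

The diffeomorphisms attached to the moves respect this identification, since each comes from
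an ambient isotopy or is the identity outside a handlebody. So $\Hhat$ and $H_1$ are functors
on $\Y$. This proves that the conditions in Theorems \ref{theorem:sphere} and
\ref{theorem:general} hold for equivalent Y-links.

\section{Connectivity of splittings}\label{section:connectivity}

\begin{proposition}\label{proposition:splittings}
The Y-links of any two splittings of $S$ are equivalent in $N(S)$.
\end{proposition}

\begin{proof}
Let $X$ be the graph whose vertices are isotopy classes of splittings, two being adjacent if
their Y-links are equivalent in $N(S)$. The group $\Mod(S)$ acts on $N(S)$ and hence on $X$,
and it is transitive on vertices. We prove that $X$ is connected using Putman's criterion
\cite[Lemma 2.1]{Putman}: for a vertex-transitive action, it suffices that each element of a
generating set move a fixed vertex $v$ within its own component. Let $\Gamma\subset\Mod(S)$ be
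the stabilizer of that component.

Let $T_1,\ldots,T_h$ be the pieces of $v$. The Humphries generators of $\Mod(S)$ can be chosen
to be twists about curves inside the $T_i$, together with a twist about one bridge in each
$T_i\cup T_{i+1}$ (see \cite[\S 4.4]{FarbMargalit}). Twists of the first kind fix $v$. A twist
of the second kind changes the Y-link only inside $N(T_i\cup T_{i+1})$, so we may assume that
$h=2$. All bridges for $v$ lie in one orbit of $\Mod(T_1)\times\Mod(T_2)\subset\Gamma$. It is
therefore enough to find one splitting $v$ and one bridge $\delta$ for it with
$t_\delta\in\Gamma$.

Consider a genus $3$ surface $\widetilde S$ with a splitting $R_1,R_2,R_3$. Choose a bridge
$\mu$ in $R_1\cup R_2$ and a bridge $\mu'$ in $R_2\cup R_3$ that meet exactly once; their arcs
in $R_2$ can follow two curves meeting once. By change of coordinates, we can identify
$\widetilde S$ with the result of adding a trivial handle to $S$ inside a ball
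$B\subset S\times J$. We do this so that $\widetilde S\cap B$ is a thin neighborhood of
$\mu\cup\mu'$, and $\mu$ and $\mu'$ bound compressing discs in $B$ on opposite sides of
$\widetilde S$. Both $\widetilde S/\mu$ and $\widetilde S/\mu'$ are carried to $S$ by isotopies
supported in $B$. We thus get two splittings of $S$,
$$v=\bigl((R_1\cup R_2)/\mu,\ R_3\bigr)\qquad\text{and}\qquad
v'=\bigl(R_1,\ (R_2\cup R_3)/\mu'\bigr).$$
A cut turns the Y-link of either one into $N(R_1)\cup N(R_2)\cup N(R_3)$. So $v$ and $v'$ lie
in the same component of $X$.

Choose curves $x,y\subset R_1$ meeting once, with $x$ meeting $\mu$ once and $y$ missing
$\mu$. Let $\delta$ be the band sum of $x$ with a parallel copy of $\mu'$ along a subarc of
$\mu$, formed so as to remove both crossings with $\mu$. Then $\delta$ misses $\mu\cup\mu'$,
so we may regard it as a curve in $S\setminus B$. It meets $R_3$ in one arc parallel to
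$\mu'\cap R_3$. It meets $(R_1\cup R_2)/\mu$ in one arc, which is nonseparating because it
crosses $y$ once. Thus $\delta$ is a bridge for $v$. On the other hand, in $\widetilde S/\mu'$
the curve $\delta$ is isotopic to $x\subset R_1$, so $t_\delta$ fixes $v'$. Hence
$t_\delta\in\Gamma$.
\end{proof}

\begin{definition}
Let $K$ be a knot or properly embedded arc in $W$. A {\em cobordism from $K$} is a compact
connected oriented surface $S\subset\Int W$ with one boundary component, such that $S\cap K$ is
an arc $\beta\subset\partial S$. We write $K^S=(K\setminus\beta)\cup\beta'$.
\end{definition}

A cobordism gives a copy of $N(S)$ in $E(K)$, in which $d\times S^1$ encircles $\beta$. Because
of the symmetry $\sigma$, the orientation of $S$ does not matter. Apply Lemma \ref{lemma:disc}
to each component of the Y-link of a splitting, and then push the resulting arc across the thin
strips between the pieces. We obtain a morphism
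$$[S]\colon E(K)\longrightarrow E(K^S).$$
Here $K^S$ is framed so that its twisting relative to $S$ along $\beta'$ equals that of $K$
along $\beta$. The morphism is supported in a regular neighborhood of $S$. This neighborhood is
a handlebody in which $K$ and $K^S$ are both boundary-parallel arcs. By Proposition
\ref{proposition:splittings} and (U), the morphism $[S]$ does not depend on the splitting.

\begin{lemma}\label{lemma:cobordism}
Cobordisms have the following properties.
\begin{enumerate}
\item The filling of $[S]$ is the identity of $W$.
\item If $S_2$ is a cobordism from $K^{S_1}$ and $S_1\cap S_2$ is the arc along which $S_2$ is
attached, then $[S_1\cup S_2]=[S_2]\circ[S_1]$.
\item If $S'$ is obtained from $S$ by compressing a nonseparating curve along a disc that
misses $K$, then $[S']=[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a regular neighborhood of the surface, together with the disc in (3). By (U), it is
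enough to compare the Y-links there.

For (1), every component has a leaf bounding a meridian disc of $K$, so (Y1) removes it.

For (2), slide the attaching arc of $S_2$ along $K^{S_1}$ until it has just left
$\partial S_1$. This changes the Y-link of the composite by (Y2). Now $S_1$ and $S_2$ are
attached to $K$ side by side. With a thin strip between them, they form a cobordism isotopic to
$S_1\cup S_2$, and their splittings combine to give a splitting of it.

For (3), choose the splitting so that the compressed curve lies in $T_1$. Identify $T_1$ with
$T$ so that the push-off of this curve toward the disc is a leaf. Then (Y1) removes $N(T_1)$,
and what remains is the Y-link of a splitting of $S'$.
\end{proof}

\begin{corollary}
The category $\Y$ is a groupoid. In particular, $\Pi(M)$ is a group.
\end{corollary}

\begin{proof}
It is enough to find a left inverse for the basic surgery $N\to N^*$, since then every morphism
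has a left inverse. By Lemma \ref{lemma:disc}, this surgery is $[T]\colon E(k)\to E(k^*)$. Let
$T'$ be a copy of $T$ pushed off $T$ except along $\beta'$. It is a cobordism from $k^*$. Two
arcs with endpoints on $\beta'$ that cut $T$ into a disc sweep out compressing discs between
$T$ and $T'$. These compress $T\cup T'$ to a disc. By Lemma \ref{lemma:cobordism},
$[T']\circ[T]$ is a diffeomorphism.
\end{proof}

\section{Drilling}\label{section:drilling}

\begin{proposition}\label{proposition:drilling}
Let $W$ have nonempty boundary and $H_2(W)=0$. Let $K$ be a properly embedded arc, and assume
that there is an arc $\kappa\subset\partial W$ such that $K\cup\kappa$ is a null-homologous
knot. Then filling $\Pi(E(K))\to\Pi(W)$ is injective.
\end{proposition}

\begin{proof}
Take $K$ to be vertical in a collar of $\partial W$. Let $K_0$ consist of the two vertical ends
of $K$ and the copy of $\kappa$ on the inner boundary of the collar. By a {\em Seifert surface}
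we mean a cobordism $S$ from $K_0$ with $K_0^S=K$ whose interior misses the collar. Seifert
surfaces exist, and intersection with one defines a homomorphism
$\ell\colon H_1(E(K))\to\Z$ that is $\pm1$ on the meridian. Since the meridian has infinite
order, all Seifert surfaces give $K$ the same framing, and we use this framing. Since
$H_2(E(K))=0$, Lemma \ref{lemma:tubes} from the appendix shows that any two Seifert surfaces
are related by isotopies, nonseparating compressions, and their inverses. By Lemma
\ref{lemma:cobordism}(3), the morphism
$$e(K)=[S]\colon E(K_0)\longrightarrow E(K)$$
is independent of $S$.

Let $(W',K',\kappa')$ be another triple as in the statement, and let $f\colon E(K)\to E(K')$ be
a morphism that respects the tubes and takes $\kappa$ to $\kappa'$. Y-links, moves, and
isotopies can all be pushed off a collar. So $\bar f$ determines a morphism
$f_0\colon E(K_0)\to E(K_0')$, functorially. Call $f$ {\em natural} if
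$$f\circ e(K)=e(K')\circ f_0.$$
We will show that every $f$ is natural. This proves the proposition, for if $f\in\Pi(E(K))$ and
$\bar f=1$, then $f_0=1$ and so $f=1$.

Diffeomorphisms are natural, and so are composites of natural morphisms. Also, surgery on a
Y-link in $E(K)$ preserves $\ell$ and the hypotheses of the proposition. We may therefore
assume that $f$ is a single Y-graph $g$. Its {\em type} is
$(\ell(\lambda_1),\ell(\lambda_2),\ell(\lambda_3))$.

\Heading{Claim 1} {\em If $g$ has type $(0,0,0)$, then it is natural.}

\smallskip
Shrink $g$ toward a wedge of three circles. A Seifert surface meets each circle algebraically
zero times, so after adding tubes it misses $g$. It then defines both $e(K)$ and $e(K')$. The
two sides of the desired equation are represented by the same Y-link and diffeomorphism.

\Heading{Claim 2} {\em Suppose that one leaf of $g$ bounds a disc which meets $K$ transversely
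once and whose interior misses $g$. If $\ell$ vanishes on the other two leaves, then $g$ is
natural.}

\smallskip
Using $\rho$, we may assume that the leaf is $\lambda_3$. Shrinking the disc isotopes $g$ to
$N(T)$ for a genus $1$ cobordism $T$ from $K$. Up to a diffeomorphism, $g$ is then $[T]$. Choose
a Seifert surface $S$ that lies opposite to $T$ along their common arc of $K$. Since
$\ell(a)=\ell(b)=0$, adding tubes along the two bands of $T$ removes all other intersections of
$S$ with $T$. Then $S\cup T$ is a Seifert surface for $K^T$, so $[T]\circ e(K)=e(K^T)$ by Lemma
\ref{lemma:cobordism}(2). The filling of $[T]$ is the identity, so this is the desired equation.

\Heading{Claim 3} {\em Every Y-graph $g$ is natural.}

\smallskip
The move (Y3) and the symmetry $\rho$ generate the action of $SL_3(\Z)$ on $H_1(N)$. We may
thus assume that $g$ has type $(n,0,0)$ with $n\geq0$. We induct on $n$, the case $n=0$ being
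Claim 1. Orient $a$ and $b$ so that $\ell(a)=n$ and $a\cdot b=1$.

Choose a disc $\Delta\subset W$ that meets $K$ transversely once and meets $g$ only in an arc of
$\partial\Delta$. We take this arc in the top face $T\times\{\frac14\}$, away from $a$ and $b$.
Attach a thin $1$-handle to $g$ along the rest of $\partial\Delta$. The top face becomes a genus
$2$ surface $\Sigma$. Let $\mu$ be the belt circle of the handle, and let
$a_1=\Sigma\cap\Delta$. These two curves meet once, $\Sigma/\mu$ is parallel to $T$, and
$\ell(\mu)=0$. Orient $a_1$ so that $\ell(a_1)=1$.

In a genus $2$ surface with a splitting and a bridge, there are curves $a_i,b_i\subset T_i$
meeting once, with $a_i\cdot b_i=1$, such that the bridge meets $a_1$ once and is homologous to
$b_1-b_2$. The complement of $a_1$ and the bridge has symplectic basis $a_1+a_2,\,b_2$. By change
of coordinates, $\Sigma$ has such a splitting in which the bridge is $\mu$, the curve $a_1$ is
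the one chosen above, and $a_1+a_2$ and $b_2$ are the classes of $a$ and $b$. Consequently
$$\ell(a_1)=1,\qquad \ell(a_2)=n-1,\qquad \ell(b_1)=\ell(b_2)=0.$$
A cut replaces $g$ with $g_1\cup g_2$, where $g_i=N(T_i)$ has first two leaves $a_i$ and $b_i$.
Perform the surgery on $g_1$ first. Its first leaf bounds what is left of $\Delta$, so it is
natural by Claim 2. (It does not matter that this disc may meet $g_2$.) In the resulting
manifold $g_2$ has type $(n-1,0,0)$, so it is natural by induction.
\end{proof}

\section{Homology spheres}\label{section:spheres}

A framed link in a homology sphere is {\em admissible} if its linking numbers vanish and its
framings are $\pm1$. A {\em stabilization} adds or removes a split $\pm1$-framed unknot. A
{\em band-slide} is an algebraically cancelling pair of handle slides of one component over
another.

\begin{theorem}[{Habiro \cite[Theorem 1.1]{HabiroKirby}}]\label{theorem:habiro}
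Two admissible links in $S^3$ have diffeomorphic surgeries if and only if they are related by
stabilizations, band-slides, and isotopies.
\end{theorem}

It is well known that surgery on an admissible knot can be achieved by Y-surgeries
\cite{Matveev, GGP}. We will see that this can be done canonically in $\Y$.

\begin{lemma}\label{lemma:knot}
Let $M$ be a homology sphere and let $W$ be the complement of an open ball in $M$. Then
$\Pi(W)\to\Pi(M)$ is injective. For every knot $K\subset M$, so is $\Pi(E(K))\to\Pi(M)$.
\end{lemma}

\begin{proof}
By Matveev's theorem there is a morphism from the ball $B^3$ to $W$. Conjugating by it reduces
the first statement to $W=B^3$. Suppose that $(G,h)\in\Pi(B^3)$ becomes trivial in $S^3$. Then
$G$ is equivalent to the empty link in $S^3$. By general position the moves and isotopies of $G$
avoid a point, so $G$ is equivalent to the empty link in $B^3$. Thus $(G,h)$ is a
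diffeomorphism, and it is trivial by (U).

For the second statement, take the ball to be a segment of the tube about $K$. Then $E(K)$ is
the exterior of the arc $K\cap W$, and Proposition \ref{proposition:drilling} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sphere}]
We will prove that there is exactly one morphism between any two homology spheres. Given
$h\colon M_G\to M_{G'}$, it follows that $(G,h)=(G',\mathrm{id})$, and hence that $G$ and $G'$
are equivalent.

Let $K$ be a knot in a homology sphere $M$, with framing $\varepsilon=\pm1$. Take a connected
surface bounded by $K$, and remove a small disc that meets $K$ in an arc. What remains is a
cobordism $S$ from an unknot $U$ with $U^S=K$. The morphism $[S]$ preserves meridians and
preferred longitudes. Dehn filling with slope $\varepsilon$ therefore gives a morphism
$M_U\to M_K$. Precompose it with the diffeomorphism $M\to M_U$ supported in a ball about the
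small disc, and call the result
$$s(K)\colon M\longrightarrow M_K.$$

\Heading{Claim 1} {\em Let $K\subset M$ and $K'\subset M'$ be $\varepsilon$-framed knots in
homology spheres, and let $f\colon E(K)\to E(K')$ be a morphism preserving meridians. If
$f^\varepsilon\colon M_K\to M'_{K'}$ is its Dehn filling, then
$f^\varepsilon\circ s(K)=s(K')\circ\bar f$. In particular, $s(K)$ is independent of all
choices.}

\smallskip
Let $U,S$ and $U',S'$ be the choices made for $K$ and $K'$. The boundary map of
$[S']^{-1}\circ f\circ[S]$ preserves meridians and preferred longitudes. It thus extends to a
diffeomorphism between small balls containing $U$ and $U'$ that takes $U$ to $U'$. Represent
$\bar f$ by a pair whose Y-link misses the first ball and whose diffeomorphism agrees with this
one on that ball. This defines a morphism $u\colon E(U)\to E(U')$.

The morphisms $f\circ[S]$ and $[S']\circ u$ have the same boundary map, and both have filling
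$\bar f$. By Lemma \ref{lemma:knot} they are equal. Under $M\cong M_U$ and $M'\cong M'_{U'}$,
the Dehn filling of $u$ agrees with $\bar f$ outside a ball, so it equals $\bar f$. This gives
the equation. The last assertion is the case $f=1$.

\smallskip
For an admissible link $L=K_1\cup\cdots\cup K_n$, set $s(L)=s(K_n)\circ\cdots\circ s(K_1)$. Here
each knot is regarded as lying in the result of the previous surgeries.

\Heading{Claim 2} {\em The morphism $s(L)$ does not depend on the order of the components. If
$L\subset S^3$ and $S^3_L\cong S^3$, then $s(L)$ is a diffeomorphism.}

\smallskip
For the first statement we may take $n=2$. The knot $K_1$ bounds a surface missing $K_2$, and
$s(K_1)$ is supported near that surface. It therefore defines a morphism $f$ between the
exteriors of $K_2$ in $M$ and in $M_{K_1}$. The filling of $f$ is $s(K_1)$ in $M$, and its Dehn
filling is $s(K_1)$ in $M_{K_2}$. Now apply Claim 1.

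For the second statement, Theorem \ref{theorem:habiro} relates $L$ to the empty link. We check
that each step changes $s(L)$ only by postcomposition with a diffeomorphism. For isotopies this
follows from Claim 1, and for stabilizations it follows from the definition. For a band-slide,
list the sliding component last. It then changes by an isotopy in the result of surgery on the
other components, and Claim 1 applies again.

\smallskip
Let $\mathcal S$ be the subcategory of $\Y$ whose objects are homology spheres and whose
morphisms are composites of diffeomorphisms and morphisms $s(K)$.

\Heading{Claim 3} {\em Between any two objects of $\mathcal S$ there is exactly one morphism of
$\mathcal S$.}

\smallskip
Let $L\subset S^3$ be admissible. A $\pm1$-framed knot in $S^3_L$ can be isotoped into
$S^3\setminus L$, and then slid over $L$ until its linking numbers with $L$ vanish. Together
with Claim 1, this shows that every morphism of $\mathcal S$ starting at $S^3$ is some $s(L)$
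followed by a diffeomorphism. Diffeomorphisms of $S^3$ are isotopic to the identity, so by Claim
2 the only morphism $S^3\to S^3$ in $\mathcal S$ is the identity. Every homology sphere is
obtained from $S^3$ by admissible surgery, and the dual link is again admissible. Thus
$\mathcal S$ contains morphisms in both directions between $S^3$ and any object. Since $\Y$ is a
groupoid, the claim follows. In particular, $\mathcal S$ is a subgroupoid.

\Heading{Claim 4} {\em Every Y-graph $g$ in a homology sphere $M$ lies in $\mathcal S$.}

\smallskip
Let $K$ be a $\pm1$-framed knot missing $g$. By Claims 1 and 3, $g$ lies in $\mathcal S$ if and
only if the corresponding Y-graph in $M_K$ does. Surgery on a knot that links $\lambda_3$ once
changes the framing that $\partial N$ induces on $\lambda_3$ by $\pm1$, with either sign
available. We may thus assume that this framing is $1$. Now let $K$ be a push-off of $\lambda_3$
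with this framing. In $M_K$ the leaf $\lambda_3$ bounds a disc whose interior misses $g$. By
(Y1), $g$ has become a diffeomorphism, which lies in $\mathcal S$.

\smallskip
Thus every morphism between homology spheres lies in $\mathcal S$, and Claim 3 finishes the
proof.
\end{proof}

\section{General manifolds}\label{section:general}

We now pass from $S^3$ to handlebodies by drilling, and from handlebodies to all manifolds by
filling.

\begin{lemma}\label{lemma:lift}
Let $f\in\Pi(M)$ act trivially on $H_1(M,P)$, and let $K$ be a properly embedded framed arc with
meridian $m$. Then $f$ is the filling of a morphism $\tilde f\colon E(K)\to E(K)$ whose boundary
map is $t_m^n$ for some $n$. If a closed connected oriented surface meets $K$ transversely in
one point, then $n$ can be changed by any even number.
\end{lemma}

\begin{proof}
Represent $f$ by $(G,h)$, where $G$ misses $K$. This gives a morphism $E(K)\to E(K')$ with
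$K'=h(K)$. After an isotopy of $h$, the arcs $K$ and $K'$ share two end segments and are
otherwise disjoint. Their remaining parts form a knot $c$, which is null-homologous by
hypothesis. Let $S$ be a connected surface bounded by $c$. Spinning $S$ around $c$ near the
point where an end segment meets $c$ changes its intersection number with that segment by
$\pm1$. So we can make both intersection numbers zero, and then remove the intersections by
adding tubes. Now $S$ is a cobordism from $K'$ to $K$, and composing with $[S]$ gives
$\tilde f$. The integer $n$ is the resulting change of framing.

Suppose that a closed surface $\Sigma$ meets $K$ once. Let $S_0$ be a thin strip which is a
cobordism from $K$ to a parallel arc, with $\beta$ containing the point $K\cap\Sigma$. Then
$S_0\cap\Sigma$ is an arc from $\beta$ to $\beta'$. Oriented cut and paste along this arc gives a
cobordism $S_1$ with the same boundary as $S_0$. The two intersections of $\partial S_0$ with
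$\Sigma$ have opposite signs. Hence the framing given by $S_1$ differs from that given by $S_0$
by one twist along $\beta$ and by the opposite twist along $\beta'$. The morphism
$[S_0]^{-1}\circ[S_1]$ therefore changes the framing by $\pm2$, and its filling is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}]
Let $h\colon M_G\to M_{G'}$ be as in the theorem. Then $f=(G',\mathrm{id})^{-1}\circ(G,h)$ is an
element of $\Pi(M)$ acting trivially on $\Hhat(M)$. It is enough to show that every such $f$ is
trivial. If $M$ is closed, we can represent $f$ so that it is the identity on a ball, and
removing this ball does not change $\Hhat$. Assume from now on that $\partial M\neq\emptyset$.

\Heading{Handlebodies} Here we show that $\Pi(M)=1$. For the ball, this follows from Lemma
\ref{lemma:knot} and the fact that $\Pi(S^3)=1$, proved in \S\ref{section:spheres}. A handlebody
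of genus $r+1$ is the exterior of a boundary-parallel arc in a handlebody of genus $r$. So the
general case follows by induction from Proposition \ref{proposition:drilling}.

\Heading{Manifolds with $H_2(M)=0$} Here $\partial M$ is connected, and we show that $f=1$
whenever $f$ acts trivially on $H_1(M)$. The manifold $M$ is obtained from a handlebody by
attaching $2$-handles, and we induct on their number. Let $K$ be the cocore of one of them, let
$E=E(K)$, and take $\tilde f$ and $n$ from Lemma \ref{lemma:lift}. The exact sequence of $(M,E)$
shows that $H_2(E)=0$, and that the kernel of $H_1(E)\to H_1(M)$ is infinite cyclic, generated
by $m$.

The kernel $\Lambda$ of $H_1(\partial E;\Q)\to H_1(E;\Q)$ is a Lagrangian subspace not
containing $m$. So some $x\in\Lambda$ has $x\cdot m\neq0$. The boundary map $t_m^n$ of
$\tilde f$ preserves $\Lambda$, so $n(x\cdot m)m\in\Lambda$. Thus $n=0$ and $\tilde f\in\Pi(E)$.

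Next, $\tilde f_*-1$ maps $H_1(E)$ into $\langle m\rangle\cong\Z$. It vanishes on the image of
$H_1(\partial E)$, which has finite index because $H_1(E,\partial E;\Q)\cong H^2(E;\Q)=0$. Hence
$\tilde f$ acts trivially on $H_1(E)$. By induction $\tilde f=1$, and so $f=1$.

\Heading{Manifolds with $H_2(M)\neq0$} We induct on the rank of the free abelian group $H_2(M)$.
Choose a closed connected oriented surface $\Sigma\subset\Int M$ that is not null-homologous.
Either it is nonseparating, or both of its sides meet $\partial M$. In both cases there is a
properly embedded arc $K$ meeting it once. Let $E=E(K)$, and take $\tilde f$ and $n$ from Lemma
\ref{lemma:lift}.

Join the ends of the framed arc $K$ to $P$ by paths of frames along $\partial M$. This gives a
class $x\in\Hhat(M)$ with $f_*x=x+nz$. Since $f$ acts trivially, $n$ is even. By Lemma
\ref{lemma:lift} we may take $n=0$, so that $\tilde f\in\Pi(E)$.

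Choose the base frames of $E$ among those of $M$. The meridian of $K$ bounds $\Sigma\cap E$, so
the kernel of $\Hhat(E)\to\Hhat(M)$ is contained in $\langle z\rangle$. But $z\neq0$ in
$\Hhat(M)$, so this map is injective. Therefore $\tilde f$ acts trivially on $\Hhat(E)$.
Finally, $H_2(E)$ is the kernel of the surjection $H_2(M)\to\Z$ given by intersection with $K$,
so it has smaller rank. By induction $\tilde f=1$, and so $f=1$.
\end{proof}

\appendix
\section{Tubing connected surfaces}

The following lemma is classical for Seifert surfaces in $S^3$ (see
\cite[Chapter 8]{Lickorish}). We include a proof of the version used in
\S\ref{section:drilling}.

\begin{lemma}\label{lemma:tubes}
Let $E$ be a $3$-manifold with $H_2(E)=0$. Let $S$ and $S'$ be connected oriented properly
embedded surfaces bounded by the same oriented circle. Then $S$ and $S'$ are related by
isotopies fixing the boundary, compressions along nonseparating curves, and the inverses of such
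compressions.
\end{lemma}

\begin{proof}
The two surfaces are regular preimages of maps $E\to S^1$ that agree on $\partial E$. Since
$H^1(E,\partial E)\cong H_2(E)=0$, these maps are homotopic relative to $\partial E$. A regular
preimage of a generic homotopy is a $3$-manifold in $E\times[0,1]$ on which the second coordinate
is a Morse function. Its levels relate $S$ to $S'$ by isotopies, births and deaths of small
spheres, compressions, and inverse compressions.

The intermediate surfaces may have closed components. Discard them all. The only remaining step
that is not of the required form replaces a connected surface $R$ with the surface $R\#C$
obtained by tubing it to a disjoint closed connected surface $C$, or does the reverse.

Since $H_2(E)=0$, the boundary of $E$ is connected and $C$ bounds a compact region
$Z\subset\Int E$. This region misses $R$. Choose a Morse function on $Z$ with $C$ as its lowest
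level, no interior minima, and one maximum, and with the critical points of index $1$ below those
of index $2$. All of its regular levels are connected. Extend the tube along a gradient line that
ends at the maximum, and join $R$ to each level in turn. This is a sequence of connected surfaces
in which consecutive terms differ by a nonseparating compression or its inverse. It begins with
$R\#C$, and it ends with $R$ tubed to a small sphere, which is isotopic to $R$.
\end{proof}

\end{document}
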